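\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\bf Gradient estimates for the porous medium equation\\ without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent{\bf Abstract.} We determine the complete noncompact manifolds on which the porous medium equation $u_t=\Delta u^m$, $m>1$, satisfies a scale-invariant local estimate of Aronson--B\'enilan and Li--Yau type. They are exactly the manifolds with volume doubling, the Poincar\'e inequality and the interior gradient estimate for harmonic functions. Doubling and the Poincar\'e inequality alone are equivalent to a H\"older version of the estimate, and also to a Harnack inequality that involves no lower bound for the solution. The proofs do not use the Bochner formula. In particular, the gradient estimate holds with no curvature term on Lie groups and co-compact coverings of polynomial growth, and it holds uniformly in periodic homogenization.
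\end{quotation}

\section{Introduction}

Throughout the paper, $(M^n,g)$ is a connected, complete, noncompact Riemannian manifold. We write $B_p(R)$ for a geodesic ball and $V(p,R)$ for its measure. The model for all the estimates considered here concerns the heat equation.

\medskip
\noindent{\bf Theorem A (Li--Yau \cite{LY}).} {\it If ${\rm Ric}\geq-K$, $K\geq0$, then every positive solution of $u_t=\Delta u$ satisfies, for each $\alpha>1$,
$$\frac{|\nabla u|^2}{u^2}-\alpha\frac{u_t}{u}\leq\frac{n\alpha^2}{2t}+\frac{n\alpha^2K}{2(\alpha-1)}.$$}

For the porous medium equation
\begin{equation}\label{pme}
u_t=\Delta u^m,\qquad m>1,
\end{equation}
the role of $\log u$ is played by the pressure $v=\frac{m}{m-1}u^{m-1}$. Aronson and B\'enilan \cite{AB} proved that solutions on $\mathbb R^n$ satisfy $\frac{|\nabla v|^2}{v}-\frac{v_t}{v}\leq\frac{a_n}{t}$, where $a_n=\frac{n(m-1)}{n(m-1)+2}<1$. On manifolds one has the following two results.

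\medskip
\noindent{\bf Theorem B (Lu--Ni--V\'azquez--Villani \cite{LNVV}).} {\it Let ${\rm Ric}\geq-K$ on $B_p(2R)$, let $u$ be a positive solution of \eqref{pme} on $B_p(2R)\times[0,T]$, and let $M=\sup v$. For each $\alpha>1$ we have on $B_p(R)$
\begin{equation}\label{lnvv}
\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}\leq\frac{a_n\alpha^2}{t}+C(n,m,\alpha)\,M\Big(\frac1{R^2}+K\Big).
\end{equation}}

\noindent{\bf Theorem C (Huang--Huang--Li \cite{HHL}).} {\it Let ${\rm Ric}\geq-K$, let $u$ be a positive solution of \eqref{pme} on $M^n\times[0,T]$, and let $M=\sup v$, $\tilde M=\inf v$. For each $\alpha>1$,
$$\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}\leq\frac{a_n\alpha^2}{t}+\frac{\alpha^2a_n(m-1)MK}{2(\alpha-1)},$$
and for $0<t_1<t_2<T$,
$$v(x,t_1)\leq v(y,t_2)\Big(\frac{t_2}{t_1}\Big)^{a_n\alpha}\exp\Big\{\frac{\alpha\,d^2(x,y)}{4\tilde M(t_2-t_1)}+\frac{\alpha a_n(m-1)MK(t_2-t_1)}{2(\alpha-1)}\Big\}.$$}

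These results rest on the Bochner formula. Negative curvature anywhere produces a term $MK$ that does not decay in time, even on a manifold that looks Euclidean at large scales. Recently Sun and Yang \cite{SY} bounded $|\nabla u^\beta|$ for some $\beta=\beta(m,n)$, also under a lower Ricci bound; their introduction surveys the related work.

For the heat equation, it has long been known that curvature is not the real hypothesis. Consider the following conditions, required for all $x\in M^n$ and $r>0$:
\begin{itemize}
\item[(D)] $V(x,2r)\leq C_DV(x,r)$.
\item[(P)] $\int_{B}|f-f_B|^2\leq C_Pr^2\int_B|\nabla f|^2$ for all smooth $f$, where $B=B_x(r)$ and $f_B$ is the mean of $f$ over $B$.
\item[(G)] $|\nabla h(x)|\leq C_Gr^{-1}\sup_{B_x(r)}|h|$ for all $h$ harmonic in $B_x(r)$.
\end{itemize}

\noindent{\bf Theorem D (Grigor'yan \cite{Gr}, Saloff-Coste \cite{SC92}).} {\it The scale-invariant parabolic Harnack inequality for the heat equation holds if and only if {\rm(D)} and {\rm(P)} hold.}

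\medskip
Coulhon, Jiang, Koskela and Sikora \cite{CJKS} showed that, under (D) and (P), condition (G) is equivalent to the Gaussian bound for the gradient of the heat kernel. A curvature-free theory of the Li--Yau inequality for heat kernels is developed in \cite{Dir}. These theories are linear.

In this paper we find the exact geometric conditions behind Theorems B and C. The Riemannian measure may be replaced everywhere by a measure $\mu$ with a smooth positive density, and $\Delta$ by the associated weighted Laplacian. By a \emph{positive solution on $B_p(2R)\times(0,T]$} we mean a smooth positive solution of \eqref{pme} there with
$$M=\sup_{B_p(2R)\times(0,T]}v<\infty .$$
Our results are as follows.

\begin{theorem}\label{thm1}
Assume {\rm(D)}, {\rm(P)} and {\rm(G)}, and let $m>1$. There are constants $\alpha>1$, $b\in(0,1)$ and $C$, depending only on $m,C_D,C_P,C_G$, such that every positive solution on $B_p(2R)\times(0,T]$ satisfies
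\begin{equation}\label{LY}
\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}\leq\alpha\Big(\frac bt+\frac{CM}{R^2}\Big)\qquad\text{on }B_p(R)\times(0,T].
\end{equation}
\end{theorem}

For $K=0$ and $\alpha$ close to $1$, \eqref{lnvv} is of the form \eqref{LY} with $b=a_n\alpha<1$. The strict inequality $b<1$ matters. The bound $v_t\geq-v/t$ for the Cauchy problem follows from homogeneity alone (B\'enilan--Crandall \cite{BC}), whereas $b<1$ carries geometric information, as Theorem \ref{thm3} will show. Letting $R\to\infty$ gives the following.

\begin{corollary}\label{cor1}
Under the assumptions of Theorem \ref{thm1}, every bounded positive solution on $M^n\times(0,T]$ satisfies
$$\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}\leq\frac{\alpha b}{t},\qquad\text{and}\qquad\int_t^{2t}|\nabla v(x,s)|^2\,ds\leq2\alpha\,v(x,2t)\quad\text{if }2t\leq T .$$
\end{corollary}

\begin{remark}
Conditions (D), (P) and (G) hold when ${\rm Ric}\geq0$. They also hold in the following cases (see \cite{CJKS} for the passage from heat kernel bounds to (G)):
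\begin{itemize}
\item[(i)] Lie groups of polynomial growth with a left-invariant metric \cite{SC90};
\item[(ii)] normal coverings of closed manifolds whose deck group has polynomial growth \cite{Du};
\item[(iii)] the equation $u_t={\rm div}(A(x/\varepsilon)\nabla u^m)$ on $\mathbb R^n$, where $A$ is smooth, periodic, symmetric and positive definite \cite{AL}. Here $g=A(x/\varepsilon)^{-1}$ and $\mu$ is Lebesgue measure.
\end{itemize}
In (iii) the constants in \eqref{LY} are independent of $\varepsilon$, although the curvature is in general of order $\varepsilon^{-2}$.
\end{remark}

Without (G) one cannot expect a pointwise bound for $\nabla v$, but there is a substitute. For $\theta\in(0,1]$ consider the condition
\begin{itemize}
\item[$({\rm H}_\theta)$] $|h(y)-h(x)|\leq C_H\big(d(x,y)/r\big)^\theta\sup_{B_x(r)}|h|$ for all $h$ harmonic in $B_x(r)$ and all $y\in B_x(r)$.
\end{itemize}
Condition $({\rm H}_1)$ is equivalent to (G). Conditions (D) and (P) imply $({\rm H}_\theta)$ with some $\theta>0$ and $C_H$ depending only on $C_D,C_P$. Define
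$$\Gamma_\theta(x,t)=\sup_{y\in B_p(2R)\setminus\{x\}}\frac{v(x,t)}{d^2(x,y)}\Big(1-\frac{v(y,t)}{v(x,t)}\Big)_+^{2/\theta}.$$
Letting $y\to x$ shows that $\Gamma_1\geq|\nabla v|^2/v$. So Theorem \ref{thm1} is contained in the next result.

\begin{theorem}\label{thm2}
Assume {\rm(D)}, {\rm(P)} and $({\rm H}_\theta)$, and let $m>1$. There are constants $\alpha>1$, $b\in(0,1)$ and $C$, depending only on $m,\theta,C_D,C_P,C_H$, such that every positive solution on $B_p(2R)\times(0,T]$ satisfies
\begin{equation}\label{LYH}
\Gamma_\theta-\alpha\frac{v_t}{v}\leq\alpha\Big(\frac bt+\frac{CM}{R^2}\Big)\qquad\text{on }B_p(R)\times(0,T].
\end{equation}
\end{theorem}

Integration gives a Harnack inequality in which $\inf v$ does not appear. It therefore passes to limits of positive solutions, which may have free boundaries.

\begin{corollary}\label{cor2}
Assume {\rm(D)} and {\rm(P)}, and let $m>1$. There are constants $b\in(0,1)$ and $C$, depending only on $m,C_D,C_P$, such that every positive solution on $B_p(2R)\times(0,T]$ satisfies
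\begin{equation}\label{Har}
v(x,t_1)\leq C\Big(\frac{t_2}{t_1}\Big)^{b}e^{CM(t_2-t_1)/R^2}\Big(v(y,t_2)+\frac{d^2(x,y)}{t_2-t_1}\Big)
\end{equation}
for all $x,y\in B_p(R/2)$ and $0<t_1<t_2\leq T$.
\end{corollary}

\begin{remark}
Theorem \ref{thm2} and Corollary \ref{cor2} apply to $u_t={\rm div}(A(x)\nabla u^m)$ on $\mathbb R^n$ for every smooth, symmetric, uniformly elliptic $A$. The constants depend only on $m$, $n$ and the ellipticity bounds. In particular, bounded positive solutions on $\mathbb R^n\times(0,T]$ satisfy $v_t\geq-bv/t$ with $b<1$, and no modulus of continuity of $A$ enters.
\end{remark}

All our hypotheses are necessary.

\begin{theorem}\label{thm3}
Fix $m>1$. In each statement below, the inequality is assumed to hold with fixed constants and with $b\in(0,1)$, for all $p,R,T$ and all positive solutions on $B_p(2R)\times(0,T]$.
\begin{itemize}
\item[\rm(i)] The Harnack inequality \eqref{Har} implies {\rm(D)} and {\rm(P)}.
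\item[\rm(ii)] The estimate \eqref{LYH} implies {\rm(D)}, {\rm(P)} and $({\rm H}_\theta)$.
\item[\rm(iii)] The gradient estimate \eqref{LY} implies {\rm(D)}, {\rm(P)} and {\rm(G)}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor3}
On every connected complete noncompact manifold,
$$\eqref{LY}\iff{\rm(D)}+{\rm(P)}+{\rm(G)},\qquad\quad \eqref{Har}\iff\eqref{LYH}\text{ for some }\theta\iff{\rm(D)}+{\rm(P)}.$$
Hence the validity of these estimates does not depend on $m>1$. Moreover, \eqref{Har} is equivalent to the Harnack inequality for the heat equation, and it is stable under bi-Lipschitz changes of the metric.
\end{corollary}

\begin{remark}
The two classes of manifolds are different. A surface with metric $dr^2+4r^2d\phi^2$ outside a compact set, obtained by smoothing the tip of this cone symmetrically, is bi-Lipschitz to $\mathbb R^2$. It carries a nonconstant harmonic function of growth $r^{1/2}$, so (G) fails. Thus \eqref{Har} holds on it, while \eqref{LY} fails for every $\alpha$. We also note that our constants are not explicit and that we do not claim $\alpha$ to be close to $1$. When ${\rm Ric}\geq0$, Theorem B is more precise than Theorem \ref{thm1}.
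\end{remark}

\begin{remark}
The proof replaces the Bochner formula by the following argument. We first localize the B\'enilan--Crandall inequality, which reduces matters to the case where $tv$ is nondecreasing. Then $z=(1+tv_t/v)u^m$ is a nonnegative solution of the linearized equation. We show that $z(x_0,t_0)$ bounds $z$ on a whole backward paraboloid with vertex $(x_0,t_0)$, whatever the behaviour of $u$ elsewhere. Summing over the scales of this paraboloid bounds the spatial increments of $v$ by its time derivative. Several auxiliary steps adapt classical Euclidean ideas, which are credited where they are used.
\end{remark}

\section{Lemmas on linear equations}

In Sections 2--4 we assume (D), (P) and $({\rm H}_\theta)$. The letters $c,C$ denote positive constants that depend only on $m$, the constants in these conditions, and the parameter $A\geq1$ when it is present. The three conditions are invariant under scaling of the metric. Put $Q_r(x,t)=B_x(r)\times(t-r^2,t]$. By Brownian motion we mean the diffusion $X$ generated by $\Delta$.

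We use the following standard consequences of (D) and (P); see \cite[Chapter 5]{SC02} and \cite{St}.
\begin{itemize}
\item[(L1)] If $f_t={\rm div}(a\nabla f)$ in $Q_r(P)$ and $A^{-1}\leq a\leq A$, then $\osc_{Q_\rho(P)}f\leq C(\rho/r)^\gamma\sup_{Q_r(P)}|f|$ for $\rho\leq r$. Here $\gamma\in(0,1)$ depends only on $A,C_D,C_P$.
\item[(L2)] If $W\geq0$ and $\Delta W\geq-Ar^{-2}W$ in $B_x(r)$, then $W(x)^{1/m}\leq C\fint_{B_x(r)}W^{1/m}$.
\item[(L3)] If $f_t=a_0\Delta f$ in $Q_r(P)$ with a constant $a_0\in[A^{-1},A]$, then $|f_t(P)|\leq Cr^{-2}\sup_{Q_r(P)}|f|$.
\item[(L4)] The Dirichlet heat kernel of $B_x(2r)$ satisfies $p_t(y,y')\geq c/V(x,r)$ for $y,y'\in B_x(r)$ and $r^2/A\leq t\leq Ar^2$.
\item[(L5)] The exit time $\tau$ of $X$ from $B_x(r)$ satisfies $\bP_x(\tau\leq t)\leq Ct/r^2$, and $\bE_y\tau\leq Cr^2$ for all $y\in B_x(r)$.
\end{itemize}
Fact (L3) follows from the energy estimates and the mean value inequality applied to $f_t$. Fact (L5) follows from the Gaussian heat kernel bounds and noncompactness.

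For a smooth positive function $a(x,t)$, let $\cL=\partial_t-a\Delta$. Given a point $(x,t)$, start $X$ at $x$ and run it with the clock $\tau'(s)=a(X_{\tau(s)},t-s)$, $\tau(0)=0$. We call
$$Z_s=(X_{\tau(s)},\,t-s)$$
the \emph{backward process} from $(x,t)$. It is always stopped before leaving a compact part of the domain of $a$. By It\^o's formula, $h(Z_s)$ is a martingale if $\cL h=0$ and a supermartingale if $\cL h\geq0$.

\begin{lemma}\label{spread}
Let $h\geq0$ and $\cL h\geq0$.
\begin{itemize}
\item[\rm(a)] If this holds in $B_y(r)\times[s,s']$, with $a\leq A$ and $s'-s\leq Ar^2$, then
$$\inf_{B_y(r/2)}h(\cdot,s')\geq c\inf_{B_y(r)}h(\cdot,s).$$
\item[\rm(b)] If this holds in $B_y(16r)\times[s,s']$, with $A^{-1}\leq a\leq A$ and $r^2\leq s'-s\leq32r^2$, then
$$\inf_{B_y(8r)}h(\cdot,s')\geq c\inf_{B_y(r)}h(\cdot,s).$$
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to show that the backward process, started at time $s'$, reaches $B_y(r)\times\{s\}$ inside the cylinder with probability at least $c$.

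In case (a), by (L4), Brownian motion started in $B_y(r/2)$ stays in $B_y(r)$ until time $A^2r^2$ with probability at least $c$. The clock never exceeds $A^2r^2$.

In case (b), start Brownian motion in $B_y(8r)$. By (L4), (D) and the Markov property, the following event has probability at least $c$: the path is in $B_y(r/2)$ at time $r^2/A$ without having left $B_y(16r)$, and then stays in $B_y(r)$ until time $32Ar^2$. On this event the final value of the clock lies in $[r^2/A,32Ar^2]$.
\end{proof}

The next two lemmas use the perturbation method for Schauder estimates, in the form given by Wang \cite{W}.

\begin{lemma}\label{ell}
If $f$ is smooth in $B_x(r)$, then for $y\in B_x(r)$,
$$|f(y)-f(x)|\leq C\Big(\frac{d(x,y)}r\Big)^\theta\big(\sup|f|+r^2\sup|\Delta f|\big).$$
\end{lemma}

\begin{proof}
Let $N$ be the last factor and $r_k=2^{-k}r$. We may assume that $0<d=d(x,y)<r/2$. Choose smooth domains with $B_x(r_k/2)\subset\Omega_k\Subset B_x(r_k)$, and let $f_k$ be harmonic in $\Omega_k$ with the boundary values of $f$. By (L5), $|f-f_k|\leq C4^{-k}N$.

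Choose $J$ with $r_{J+1}/2\leq d<r_J/2$. Applying $({\rm H}_\theta)$ to $f_0$, and to $f_{k+1}-f_k$ for $k<J$, we get
$$|f(y)-f(x)|\leq CN\Big[\Big(\frac dr\Big)^\theta+\sum_{k<J}4^{-k}\Big(\frac{2^kd}r\Big)^\theta+4^{-J}\Big]\leq CN\Big(\frac dr\Big)^\theta.\qedhere$$
\end{proof}

\begin{lemma}\label{schauder}
Let $A^{-1}\leq a\leq A$ in $Q=Q_r(x,t)$, and suppose that $\osc_{Q_\rho(P)}a\leq A(\rho/r)^\gamma$ whenever $Q_\rho(P)\subset Q$. If $\cL h=0$ in $Q$, then $|h_t|\leq Cr^{-2}\sup_Q|h|$ in $Q_{r/2}(x,t)$, where $C$ also depends on $\gamma$.
\end{lemma}

\begin{proof}
We may assume that $r=1$ and that $h$ is smooth on $\overline Q$. Let $Q_\rho(P)\subset Q$ with $P=(y,s)$, and put $N=\sup_{Q_\rho(P)}|\Delta h|$ and $\rho_k=2^{-k}\rho$. Choose smooth domains with $B_y(\rho_k/2)\subset\Omega_k\Subset B_y(\rho_k)$. Let $h_k$ solve $\partial_th_k=a(P)\Delta h_k$ in $\Omega_k\times(s-\rho_k^2,s]$, with the parabolic boundary values of $h$. Then
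$$(\partial_t-a(P)\Delta)(h-h_k)=(a-a(P))\Delta h,$$
so the maximum principle gives $|h-h_k|\leq AN\rho_k^{2+\gamma}$. By (L3),
$$|\partial_th_0(P)|\leq C\rho^{-2}\sup_Q|h|,\qquad|\partial_t(h_{k+1}-h_k)(P)|\leq CN\rho_k^\gamma .$$
The function $(a-a(P))\Delta h$ is smooth and vanishes at $P$. Hence the classical Schauder estimate in a chart gives $\partial_th_k(P)\to h_t(P)$; no uniform constant is needed for this. Summing over $k$,
\begin{equation}\label{sch}
|h_t(P)|\leq C\rho^{-2}\sup_Q|h|+C\rho^\gamma\sup_{Q_\rho(P)}|h_t| .
\end{equation}
Put
\begin{equation}\label{delta}
\delta(y,s)=\min\{1-d(x,y),\sqrt{s-t+1}\},
\end{equation}
and note that $\delta\geq\delta(P)/2$ on $Q_{\delta(P)/2}(P)$. Let $N^*=\sup_Q\delta^2|h_t|$. Taking $\rho=\varepsilon\delta(P)$ in \eqref{sch}, with $\varepsilon\leq1/2$, gives $N^*\leq C\varepsilon^{-2}\sup|h|+C\varepsilon^\gamma N^*$. A small choice of $\varepsilon$ proves the lemma.
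\end{proof}

From now on $u$ is a positive solution of \eqref{pme}, and
$$U=u^m,\qquad m'=\frac m{m-1},\qquad a=mu^{m-1}=(m-1)v,\qquad\cL=\partial_t-(m-1)v\Delta .$$
Thus $U$ is a constant multiple of $v^{m'}$, and $U_t=m'Uv_t/v$. We have $\cL U=0$ and $\cL U_t=(v_t/v)U_t$. Consequently, for every $t_*$,
\begin{equation}\label{z}
z=\Big(1+(t-t_*)\frac{v_t}v\Big)U\qquad\text{satisfies}\qquad\cL z=\frac{v_t}v\,z .
\end{equation}

\begin{lemma}\label{linhar}
Suppose that $A^{-1}\leq v\leq A$ in $Q_{50r}(x,t+r^2)$, and that $z\geq0$ satisfies $\cL z=(v_t/v)z$ there. Then
$$\sup_{B_x(r/2)}z(\cdot,t)\leq C\inf_{B_x(r)}z(\cdot,t+r^2).$$
\end{lemma}

\begin{proof}
Let $r=1$. By (L1) applied to $u_t={\rm div}(a\nabla u)$, the coefficient $a$ satisfies the assumptions of Lemma \ref{schauder} in $Q_{24}(x,t+1)$. Taking $h=U$ there gives $|v_t/v|\leq C$ in $Q_{12}(x,t+1)$.

Choose a smooth domain with $B_x(10)\subset\Omega\Subset B_x(11)$. Let $h$ solve $\cL h=0$ in $\Omega\times(t-2,t+1]$ with the parabolic boundary values of $z$. Comparison with $e^{\pm C(s-t+2)}z(\cdot,s)$ gives $cz\leq h\leq Cz$. So it suffices to prove the inequality for $h$, and we may assume that $h>0$.

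We select a point as in Krylov--Safonov \cite{KS}. Fix $k$ such that $2^{-k}$ is at most the constant $c$ of Lemma \ref{spread}(b). With $\delta$ as in \eqref{delta}, let $P=(y,s)$ maximize $\delta^kh$ on $\overline{Q_1(x,t)}$, and write $\delta=\delta(P)$. Then
$$\sup_{B_x(1/2)}h(\cdot,t)\leq2^k\delta^kh(P),\qquad h\leq2^kh(P)\ \text{ on }Q_{\delta/2}(P).$$
By Lemmas \ref{schauder} and \ref{ell}, $h(\cdot,s)\geq h(P)/2$ on $B_y(\rho_0)$, where $\rho_0=c\delta\leq1/4$.

Let $\rho_j=2^j\rho_0$, and choose $J$ with $\rho_J\in[1/4,1/2)$. Apply Lemma \ref{spread}(b) successively with radius $\rho_j$ and time step $\rho_j^2$, for $j<J$. We obtain $h\geq2^{-kJ-1}h(P)$ on $B_y(\rho_J)$ at some time in $(t-1,t+\frac1{12}]$. One more application, with radius $\rho_J$, reaches time $t+1$ and the ball $B_y(2)\supset B_x(1)$. Since $2^{-J}\geq2\rho_0$, it gives $\inf_{B_x(1)}h(\cdot,t+1)\geq c\,\delta^kh(P)$.
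\end{proof}

\section{Lemmas on the porous medium equation}

Our first task is to localize the inequality of B\'enilan and Crandall \cite{BC}, keeping its constant $1$.

\begin{lemma}\label{BC}
Every positive solution on $B_p(2R)\times(0,T]$ satisfies
$$-\frac{v_t}v\leq\frac1t+\frac{C_1M}{R^2}\qquad\text{on }B_p(3R/2)\times(0,T].$$
\end{lemma}

\begin{proof}
By shrinking the cylinder slightly, we may assume that $u$ is smooth and positive on its closure.

\emph{Step 1: an exit estimate.} Suppose that $B_x(r)\times[t-\tau,t]$ lies in the domain. Let $\cT\leq\tau$ be the exit time from this cylinder of the backward process started at $(x,t)$. Let $E$ be the event that the exit occurs through the lateral boundary. We claim that
\begin{equation}\label{exit}
\bE\big[U(Z_\cT);E\big]\leq\frac{CM\tau}{r^2}\,U(x,t).
\end{equation}
The point is the factor $U(x,t)$, which may be arbitrarily small.

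Put $v_0=v(x,t)$ and choose $J\geq0$ with $2^Jv_0\leq M<2^{J+1}v_0$. Let $S_k$ be the minimum of $\cT$ and the first time at which $v(Z_s)\geq2^kv_0$. Thus $S_0=0$ and $S_{J+1}=\cT$. Put $r_k=cr2^{(k-J)/4}$, with $c$ so small that $\sum_{k=0}^Jr_k<r$. Let $E_k$ be the event that $S_k<\cT$ and that the process moves a distance at least $r_k$ from its position at time $S_k$ during $[S_k,S_{k+1}]$. Then $E\subset\bigcup_{k=0}^JE_k$.

Since $U(Z_s)$ is a positive martingale, $\bP(S_k<\cT)\leq2^{-km'}$. During $[S_k,S_{k+1}]$ the clock advances by at most $(m-1)2^{k+1}v_0\tau$. So (L5) and the strong Markov property give
$$\bP(E_k)\leq C2^{-km'}\,\frac{2^kv_0\tau}{r_k^2}\leq C2^{-km'}2^{(k-J)/2}\,\frac{M\tau}{r^2}.$$
The event $E_k$ is determined at time $S_{k+1}$. Hence optional stopping gives
$$\bE[U(Z_\cT);E_k]=\bE[U(Z_{S_{k+1}});E_k]\leq2^{(k+1)m'}U(x,t)\,\bP(E_k).$$
Summing over $k$ proves \eqref{exit}.

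\emph{Step 2.} Put $F=(-v_t/v)_+$, and let $z$ be given by \eqref{z} with $t_*=t-\tau$. Then $z=U>0$ at time $t_*$. Where $z<0$ we have $v_t<0$, so $\cL z\geq0$ there. If $z(x,t)<0$, stop the backward process at $\cT$ or when $z$ first vanishes. This gives $-z(x,t)\leq\bE[(-z)_+(Z_\cT);E]$. At time $s$ we have $(-z)_+\leq(s-t_*)FU$, so \eqref{exit} yields
\begin{equation}\label{rec}
\tau F(x,t)\leq1+\frac{CM\tau}{r^2}\sup_{(y,s)\in B_x(r)\times[t-\tau,t]}(s-t+\tau)F(y,s).
\end{equation}
If $z(x,t)\geq0$, then \eqref{rec} is obvious.

\emph{Step 3.} Let $\varrho(x,t)=\min\{t,(2R-d(p,x))^2/M\}$ and $N=\sup\varrho F<\infty$. Apply \eqref{rec} with $r=(2R-d(p,x))/2$ and $\tau=\varepsilon\varrho(x,t)$, where $\varepsilon\leq1/2$. On this cylinder $\varrho\geq\varrho(x,t)/4$. We get $\varepsilon N\leq1+16C\varepsilon^2N$, and therefore $N\leq C$.

Now let $x\in B_p(3R/2)$. If $Mt\geq R^2$, the bound on $N$ gives $F(x,t)\leq CM/R^2$. If $Mt<R^2$, it gives $sF(y,s)\leq C$ on $B_x(R/4)\times[0,t]$. Then \eqref{rec} with $r=R/4$ and $\tau=t$ gives $tF(x,t)\leq1+CMt/R^2$.
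\end{proof}

Part (a) of the next lemma is a local inequality of Aronson--Caffarelli type \cite{AC}. We derive it by testing the equation with a truncated Green function whose truncation shrinks in time.

\begin{lemma}\label{AC}
{\rm(a)} If $u$ is a positive solution in $B_y(3r)\times[t_1,t_2]$, then
$$\fint_{B_y(r)}u(\cdot,t_1)\leq C\Big(\frac{r^2}{t_2-t_1}\Big)^{\frac1{m-1}}+\frac C{r^2}\int_{t_1}^{t_2}U(y,t)\,dt .$$
{\rm(b)} If $v_t\geq-v/t$ on $B_x(r)\times\{t\}$, then
$$u(x,t)\leq C\fint_{B_x(r)}u(\cdot,t)+C\Big(\frac{r^2}t\Big)^{\frac1{m-1}}.$$
\end{lemma}

\begin{proof}
(a) Choose a smooth domain with $B_y(2r)\subset\Omega\Subset B_y(3r)$. Let $p_\tau$ be its Dirichlet heat kernel with pole $y$, and let $G_\tau=\int_0^\tau p_s\,ds$. Then $\Delta G_\tau=p_\tau-\delta_y$. On $\partial\Omega$ we have $G_\tau=0$, and the outer normal derivative of $G_\tau$ is nonpositive.

Put $\lambda=r^2/(t_2-t_1)$ and $\tau(t)=\lambda(t_2-t)$. Green's formula gives
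$$\frac d{dt}\int_\Omega uG_{\tau(t)}\geq\int_\Omega(u^m-\lambda u)\,p_{\tau(t)}-U(y,t)\geq-\lambda^{m'}-U(y,t).$$
The integral on the left tends to $0$ as $t\to t_2$. Hence
$$\int_\Omega u(\cdot,t_1)\,G_{r^2}\leq r^2\lambda^{\frac1{m-1}}+\int_{t_1}^{t_2}U(y,t)\,dt .$$
Finally, $G_{r^2}\geq cr^2/V(y,r)$ on $B_y(r)$ by (L4).

(b) Let $W=U+(r^2/t)^{m'}$. By Young's inequality,
$$\Delta W=u_t\geq-\frac u{(m-1)t}\geq-\frac W{(m-1)r^2}.$$
Now apply (L2).
\end{proof}

We deduce an intrinsic Harnack inequality. For inequalities of this kind in $\mathbb R^n$, see \cite{DGV}.

\begin{lemma}\label{intr}
There is $C_0\geq1$ with the following property. Let $0<t_1<t_2\leq2t_1$, $\ell>0$ and $r^2=\ell(t_2-t_1)$. Suppose that $u$ is a positive solution in $B_y(6r)\times[t_1,t_2]$ and that $tv$ is nondecreasing in $t$ there. If $v(y,t_2)\leq\ell$ and $d(x,y)\leq r$, then $v(x,t_1)\leq C_0\ell$.
\end{lemma}

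\begin{proof}
We have $r^2/t_1\leq\ell$, and $v(y,t)\leq2\ell$ on $[t_1,t_2]$. Use Lemma \ref{AC}(b), then (D), then Lemma \ref{AC}(a) with radius $2r$:
$$u(x,t_1)\leq C\fint_{B_y(2r)}u(\cdot,t_1)+C\ell^{\frac1{m-1}}\leq C\ell^{\frac1{m-1}}+C\ell^{m'-1}=C\ell^{\frac1{m-1}}.\qedhere$$
\end{proof}

For the remaining estimates we normalize the solution as follows.
\begin{itemize}
\item[(N)] $u$ is a positive solution in $B_{x_0}(R_1)\times(0,1]$, the function $tv$ is nondecreasing in $t$, and $v(x_0,1)=1$.
\end{itemize}
No constant below depends on $R_1$, and each step takes place in a ball about $x_0$ of radius at most $C$. We fix $R_1$ larger than all these radii. The following growth lemma is the source of the inequality $b<1$.

\begin{lemma}\label{growth}
There is $L\geq2$ such that {\rm(N)} implies $tv(x_0,t)<1/2$ at $t=1/L$.
\end{lemma}

\begin{proof}
Let $w=(tv)^{1/(m-1)}$. This function is nondecreasing in $t$, and it is a constant multiple of $t^{1/(m-1)}u$. For $r\geq1$ put
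$$\nu(t)=r^{-\frac2{m-1}}\fint_{B_{x_0}(r)}w(\cdot,t),\qquad\iota(t)=r^{-\frac2{m-1}}\inf_{B_{x_0}(r)}w(\cdot,t)\leq\nu(t).$$
Let $\lambda\geq2$ and $\lambda t\leq1$. By monotonicity,
$$t^{\frac1{m-1}}\int_t^{\lambda t}U(y,s)\,ds\leq Cw(y,\lambda t)^m .$$
Apply Lemma \ref{AC}(a) with radius $2r$ at each $y\in B_{x_0}(r)$. Together with (D), this gives
\begin{equation}\label{iter}
\nu(t)\leq C_2\lambda^{-\frac1{m-1}}+C_2\,\iota(\lambda t)^m ,
\end{equation}
where $C_2$ is independent of $r$ and $\lambda$. Put $c_*=(2C_2)^{-1/(m-1)}$, and fix $r$ with $c_*r^{2/(m-1)}>2$.

Suppose that $t_1v(x_0,t_1)\geq1/2$. Lemma \ref{AC}(b), used with a small radius, and (D) give $\nu(t_1)\geq c_0$ for a constant $c_0>0$. Fix $\lambda$ with $C_2\lambda^{-1/(m-1)}\leq c_0/2$. Since $\nu$ is nondecreasing, \eqref{iter} gives
$$\nu(\lambda t)\geq\iota(\lambda t)\geq\Big(\frac{\nu(t)}{2C_2}\Big)^{1/m}\qquad\text{for }t_1\leq t\leq1/\lambda .$$
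The iterates of $c_0$ under the map $\nu\mapsto(\nu/2C_2)^{1/m}$ converge to $c_*$. So there is an integer $j\geq1$, independent of $u$, such that $\iota(\lambda^jt_1)\geq c_*/2$ whenever $\lambda^jt_1\leq1$. For $t_1=\lambda^{-j}$ this would give $w(x_0,1)>1$, contrary to (N). Thus we can take $L=\lambda^j$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

The main step is the following normalized estimate.

\begin{proposition}\label{key}
There is $\kappa\in(0,1)$ such that {\rm(N)} implies
$$\zeta_0:=1+v_t(x_0,1)\geq\kappa,\qquad 1-v(y,1)\leq C\big(\zeta_0\,d^2(x_0,y)\big)^{\theta/2}\quad\text{for }y\in B_{x_0}(R_1).$$
\end{proposition}

\begin{proof}
Put $\zeta=1+tv_t/v\geq0$ and $z=\zeta U$. By \eqref{z},
\begin{equation}\label{tz}
\cL z=\frac{v_t}vz,\qquad\cL(tz)=\zeta z\geq0 .
\end{equation}
Let $s_*$ be the smallest $s>0$ with $(1-s)v(x_0,1-s)=1/2$. By Lemma \ref{growth}, $s_*\leq1-1/L$.

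\emph{Step 1: an upper bound for $v$.} For every $A\geq1$,
\begin{equation}\label{up}
v(y,1-s)\leq C(A)\qquad\text{if }0<s\leq1-\tfrac1{2L}\text{ and }d^2(x_0,y)\leq As .
\end{equation}
Indeed, let $t_1=1-s$ and $t_2=\min\{1,2t_1\}$. Then $t_2-t_1\geq s/(2L)$ and $v(x_0,t_2)\leq2L$. So Lemma \ref{intr} applies with $\ell=2LA$.

\emph{Step 2: a lower bound for $v$.} Fix $s\in(0,s_*]$ and put $t'=1-s$. We claim that
\begin{equation}\label{nondeg}
C^{-1}\leq v\leq C\qquad\text{on }B_{x_0}(c\sqrt s)\times[t'-c^2s,\,t'+c^2s].
\end{equation}
We use an alternative in the spirit of DiBenedetto--Friedman \cite{DF}; compare also \cite{SY}.

Let $r^2=s/(2L)$. By \eqref{up}, $v\leq C$ on $B_{x_0}(r)\times[t'-r^2,t'+r^2]$. Also $v(x_0,t')\geq1/2$. Hence
$$S(\rho):=\sup_{Q_\rho(x_0,t')}U\in[C^{-1},C]\qquad\text{for }0<\rho\leq r .$$
Put $\ell=1/(4C_0)$ and $\eta=\sqrt{\ell/8}$.

Suppose that $U(\cdot,t'-\rho^2)\leq S(\rho)/2$ on $B_{x_0}(\eta\rho)$. Then Lemma \ref{spread}(a), applied to $S(\rho)-U$, gives $S(\eta\rho/2)\leq(1-c)S(\rho)$. This can happen for only a bounded number of the radii $\rho=(\eta/2)^kr$. Hence there are $\rho\in[cr,r]$ and $x'\in B_{x_0}(\eta\rho)$ with
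$$U(x',t'-\rho^2)>\tfrac12S(\rho)\geq\tfrac12U(x_0,t').$$
In particular $v(x',t'-\rho^2)>1/4=C_0\ell$.

Let $y\in B_{x_0}(\eta\rho)$ and $t_2\in[t'-\rho^2/2,t']$, and put $t_1=t'-\rho^2$. Then $t_2\leq2t_1$ and $d^2(x',y)\leq\ell\rho^2/2\leq\ell(t_2-t_1)$. Lemma \ref{intr} therefore forces $v(y,t_2)>\ell$. Since $tv$ is nondecreasing, $v(y,t)\geq\ell/2$ for $t\in[t',t'+r^2]$. This proves \eqref{nondeg}.

\emph{Step 3: the value $\zeta_0$ controls $\zeta$ on a paraboloid.} By \eqref{nondeg}, Lemma \ref{linhar} applies at $(x_0,t')$ with a radius $r_s=2c_1\sqrt s$, where $c_1\leq1/4$ is a small constant. It gives
\begin{equation}\label{st3}
\sup_{B_{x_0}(r_s/2)}z(\cdot,t')\leq CI,\qquad I:=\inf_{B_{x_0}(r_s)\times\{t'+r_s^2\}}tz .
\end{equation}
We must carry the lower bound $I$ up to the point $(x_0,1)$, although we have no bound for $v$ at the other points of the top time slice.

Let $\varepsilon\in(0,1/2)$. By \eqref{up} with $A=1/\varepsilon$, we have $v\leq C(\varepsilon)$ on $B_{x_0}(r_s)\times[t'+r_s^2,1-\varepsilon s]$. So \eqref{tz} and Lemma \ref{spread}(a) give
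$$tz\geq c(\varepsilon)I\qquad\text{on }B_{x_0}(r_s/2)\times\{1-\varepsilon s\}.$$
Now run the backward process from $(x_0,1)$. Stop it when it reaches the time level $1-\varepsilon s$, when it leaves $B_{x_0}(r_s/2)$, or when $U=4U(x_0,1)$, whichever comes first.

The third case has probability at most $1/4$, because $U(Z)$ is a positive martingale. Before the process stops we have $v\leq4$. So by (L5) the second case has probability at most $C\varepsilon s/r_s^2$. We fix $\varepsilon$ so that this is at most $1/4$. The first case then has probability at least $1/2$. Since $tz$ is a nonnegative supermartingale along $Z$, we obtain $z(x_0,1)\geq cI$. Combining this with \eqref{nondeg} and \eqref{st3},
\begin{equation}\label{parab}
0\leq\zeta\leq C\zeta_0\qquad\text{on }\Pi=\{(y,1-s):0<s\leq s_*,\ d(x_0,y)<c_1\sqrt s\}.
\end{equation}

\emph{Step 4: the lower bound for $\zeta_0$.} Since $\partial_t\log(tv)=\zeta/t$, \eqref{parab} gives
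$$\log2=\int_{1-s_*}^1\frac{\zeta(x_0,t)}t\,dt\leq C\zeta_0s_* .$$
Thus $\zeta_0s_*\geq\kappa$ for a constant $\kappa\in(0,1)$, and in particular $\zeta_0\geq\kappa$. Recall that $U_t=m'U(\zeta-1)/t$ and $\Delta U=U_t/a$. From \eqref{nondeg}, \eqref{parab} and $\zeta_0\geq\kappa$ we now get
\begin{equation}\label{Pi}
U\leq C,\qquad|U_t|+|\Delta U|\leq C\zeta_0\qquad\text{on }\Pi .
\end{equation}

\emph{Step 5: summation over scales.} Put
$$s_j=4^{-j}\kappa/\zeta_0\leq s_*,\qquad\rho_j=c_1\sqrt{s_j},\qquad f_j=U(\cdot,1-s_j).$$
By \eqref{Pi}, $|f_0|+\rho_0^2|\Delta f_0|\leq C$ on $B_{x_0}(\rho_0)$, and for $j\geq1$,
$$|f_j-f_{j-1}|+\rho_j^2\,|\Delta(f_j-f_{j-1})|\leq C\zeta_0s_j\leq C4^{-j}\qquad\text{on }B_{x_0}(\rho_j).$$
Let $d=d(x_0,y)>0$. Since $\rho_0^{-2}=C\zeta_0$, we have to show that $1-v(y,1)\leq C(d/\rho_0)^\theta$. This is trivial if $d\geq\rho_0$. Otherwise choose $J$ with $\rho_{J+1}\leq d<\rho_J$. Lemma \ref{ell} gives
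$$|f_J(x_0)-f_J(y)|\leq C\sum_{j=0}^J4^{-j}\Big(\frac d{\rho_j}\Big)^\theta\leq C\Big(\frac d{\rho_0}\Big)^\theta .$$
By \eqref{Pi}, $U(x_0,1)-f_J(x_0)\leq C4^{-J}$. The monotonicity of $tv$ gives
$$U(y,1)\geq(1-s_J)^{m'}f_J(y)\geq f_J(y)-C4^{-J}.$$
Since $4^{-J}\leq4(d/\rho_0)^2$, we conclude that $U(x_0,1)-U(y,1)\leq C(d/\rho_0)^\theta$. Finally, $U(y,1)/U(x_0,1)=v(y,1)^{m'}$, and $1-v\leq1-v^{m'}$ for $v\leq1$. The proposition follows.
\end{proof}

\noindent{\bf Proof of Theorems \ref{thm1} and \ref{thm2}.} Fix $(x_0,t_0)\in B_p(R)\times(0,T]$ and let $v_0=v(x_0,t_0)$. Define $\vartheta\in(0,t_0)$ and $t_*$ by
$$\frac1\vartheta=\frac1{t_0}+\frac{C_3M}{R^2},\qquad t_*=t_0-\vartheta,\qquad\text{where }C_3=\max\{C_1,4R_1^2\}.$$
The function $(t-t_*)(1/t+C_3M/R^2)$ increases on $[t_*,t_0]$ and equals $1$ at $t_0$. By Lemma \ref{BC}, $(t-t_*)v$ is therefore nondecreasing in $t$ on $B_{x_0}(R/2)\times(t_*,t_0]$.

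Now rescale:
$$\hat g=\frac g{\vartheta v_0},\qquad\hat v(y,t)=\frac{v(y,t_*+\vartheta t)}{v_0}.$$
The pressure equation $v_t=(m-1)v\Delta v+|\nabla v|^2$ is invariant under this change. Moreover $R^2/(4\vartheta v_0)\geq C_3/4\geq R_1^2$. So (N) holds for $\hat v$, with $\zeta_0=1+\vartheta v_t(x_0,t_0)/v_0$. In the original variables, Proposition \ref{key} says that at $(x_0,t_0)$
\begin{equation}\label{two}
\frac{v_t}v+\frac1\vartheta\geq\frac\kappa\vartheta,\qquad\Gamma_\theta\leq C\Big(\frac{v_t}v+\frac1\vartheta\Big).
\end{equation}
Points $y$ outside the $\hat g$-ball of radius $R_1$ satisfy the required bound trivially, because $\zeta_0\geq\kappa$.

Put $b=1-\kappa/2$. The first inequality in \eqref{two} gives
$$\frac{v_t}v+\frac1\vartheta\leq2\Big(\frac{v_t}v+\frac b\vartheta\Big).$$
Inserting this into the second inequality yields \eqref{LYH}. This proves Theorem \ref{thm2}. The case $\theta=1$ gives Theorem \ref{thm1}. \qed

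\medskip
\noindent{\bf Proof of Corollary \ref{cor1}.} Let $R\to\infty$ in \eqref{LY}. For $s\in[t,2t]$ the resulting estimate gives $|\nabla v(x,s)|^2\leq\alpha\,\partial_s(sv)/t$. Integrating in $s$ gives the second inequality. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor2}.} By (L1), $({\rm H}_\theta)$ holds for some $\theta$, so \eqref{LYH} holds. We deduce \eqref{Har} using \eqref{LYH} only. Put
\begin{equation}\label{E}
E(t)=\Big(\frac t{t_1}\Big)^be^{CM(t-t_1)/R^2},\qquad\tilde v=Ev,\qquad d=d(x,y).
\end{equation}
Then \eqref{LYH} reads $\alpha\tilde v_t\geq\tilde v\,\Gamma_\theta\geq0$.

If $\tilde v(y,t)\geq\tilde v(x,t)/2$ for some $t\in[t_1,t_2]$, monotonicity gives $v(x,t_1)\leq2E(t_2)v(y,t_2)$. Otherwise $\Gamma_\theta(x,t)\geq2^{-2/\theta}v(x,t)/d^2$ on $[t_1,t_2]$, so that
$$-\partial_t\frac1{\tilde v(x,t)}\geq\frac c{E(t_2)\,d^2}.$$
Integration gives $v(x,t_1)\leq CE(t_2)d^2/(t_2-t_1)$. In both cases \eqref{Har} follows. \qed

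\section{Proof of Theorem \ref{thm3}}

In this section no geometric condition is assumed. Constants depend only on $m$ and on the constants in the inequality that is assumed to hold.

\medskip
\noindent{\bf Proof of (i).} \emph{Step 1: spreading.} For every $c_0>0$ there are $L\geq64$ and $c>0$ with the following property. Let $u\leq2$ be a positive solution on $B_x(2\sqrt Lr)\times(0,Lr^2]$. Then
\begin{equation}\label{spr}
\sup_{B_x(r)}u(\cdot,r^2)\geq c_0\quad\Longrightarrow\quad\inf_{B_x(4r)}u(\cdot,Lr^2)\geq c .
\end{equation}
To see this, apply \eqref{Har} with $p=x$, $R=\sqrt Lr$, $t_1=r^2$ and $t_2=Lr^2$. For $y\in B_x(4r)$ it gives
$$c_0^{m-1}\leq CL^b\Big(v(y,Lr^2)+\frac{25}{L-1}\Big).$$
Because $b<1$, the last term can be absorbed when $L$ is large.

In the next two steps, $\Omega$ is a smooth domain with $B_x(2\sqrt Lr)\subset\Omega\Subset B_x(3\sqrt Lr)$. We solve \eqref{pme} in $\Omega$ with the Neumann boundary condition and positive Lipschitz initial data. This problem is uniformly parabolic. Its solution is smooth for $t>0$, stays between the infimum and the supremum of the data, and conserves mass.

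\emph{Step 2: doubling.} Take $u_0=\varepsilon+(1-\varepsilon)\chi$. Here $0\leq\chi\leq1$ is smooth, equals $1$ on $B_x(r)$, and is supported in $B_x(2r)$. Extend $u$ by $1$ to $B_x(r)\times(-r^2,0)$. The extension is a continuous positive weak solution across $t=0$, so it is smooth.

Apply \eqref{Har} to this extension, with $R=r/2$, with the time origin at $-r^2$, and with both points equal to $x$. We get $u(x,r^2)\geq c_0$, where $c_0$ is independent of $\varepsilon$ and $\Omega$. Choose $L$ for this $c_0$. Then \eqref{spr} and conservation of mass give
$$cV(x,4r)\leq\int_\Omega u(\cdot,Lr^2)\leq V(x,2r)+\varepsilon\mu(\Omega).$$
Letting $\varepsilon\to0$ proves (D).

\emph{Step 3: the Poincar\'e inequality.} Now choose $L$ for $c_0=1/2$, and write $B=B_x(r)$. Let $\psi:\overline\Omega\to[0,1]$ be Lipschitz, with $\mu(B\cap\{\psi=1\})\geq\mu(B)/2$. We claim that
\begin{equation}\label{weakP}
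\mu(B\cap\{\psi=0\})\leq Cr^2\int_\Omega|\nabla\psi|^2 .
\end{equation}
Take $u_0^m=\varepsilon+\psi$, where $0<\varepsilon<1$, and put $k=(m+1)/2$. The energy identity
$$\frac d{dt}\,\frac12\int_\Omega|\nabla u^m|^2=-\frac m{k^2}\int_\Omega(\partial_tu^k)^2$$
and the Cauchy--Schwarz inequality give
\begin{equation}\label{en}
\int_\Omega\big(u^k(\cdot,t)-u_0^k\big)^2\leq Ct\int_\Omega|\nabla\psi|^2 .
\end{equation}

If $u(\cdot,r^2)<1/2$ on $B$, use \eqref{en} at $t=r^2$ on the set $B\cap\{\psi=1\}$. It gives $\mu(B)\leq Cr^2\int_\Omega|\nabla\psi|^2$, which implies \eqref{weakP}. Otherwise, \eqref{spr} gives $u(\cdot,Lr^2)\geq c$ on $B$. For small $\varepsilon$, \eqref{en} at $t=Lr^2$ on the set $B\cap\{\psi=0\}$ then gives \eqref{weakP}.

We finish with Maz'ya's truncation argument. Let $f$ be smooth on $\overline\Omega$. Subtract a constant so that $0$ is a median of $f$ on $B$. For $j\in\mathbb Z$, apply \eqref{weakP} to $\psi=1-\min\{1,2^{-j}(f-2^j)_+\}$. This gives
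$$4^j\mu\big(B\cap\{f\geq2^{j+1}\}\big)\leq Cr^2\int_{\Omega\cap\{2^j<f<2^{j+1}\}}|\nabla f|^2 .$$
Sum over $j$, and argue in the same way for $-f$. We obtain
$$\int_B|f-f_B|^2\leq Cr^2\int_{B_x(3\sqrt Lr)}|\nabla f|^2 .$$
Under (D), this weak Poincar\'e inequality implies (P) by Jerison's covering argument \cite[Section 5.3]{SC02}. \qed

\medskip
\noindent{\bf Proof of (ii).} The proof of Corollary \ref{cor2} shows that \eqref{LYH} implies \eqref{Har}. So (D) and (P) hold by (i).

Let $h$ be harmonic in $B_x(r)$ with $|h|\leq1$. Then $u=(2\pm h)^{1/m}$ are stationary positive solutions. Apply \eqref{LYH} with $p=x$ and $R=r/2$, and let $t\to\infty$. We get $\Gamma_\theta(x)\leq C/r^2$. Hence $\pm(h(x)-h(y))\leq C(d(x,y)/r)^\theta$ for $y\in B_x(r)$, which is $({\rm H}_\theta)$. \qed

\medskip
\noindent{\bf Proof of (iii).} The same stationary solutions show that \eqref{LY} implies (G). To obtain \eqref{Har}, we integrate along a geodesic as in \cite{LY,AuB}.

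Let $x,y\in B_p(R/2)$, and let $\gamma:[t_1,t_2]\to B_p(R)$ be a minimizing geodesic from $x$ to $y$. With $E$ and $d$ as in \eqref{E}, the estimate \eqref{LY} gives
$$\frac d{dt}\big[E(t)\,v(\gamma(t),t)\big]\geq E(t)\Big(\frac{|\nabla v|^2}\alpha-|\nabla v||\dot\gamma|\Big)\geq-\frac{\alpha E(t_2)\,d^2}{4(t_2-t_1)^2}.$$
Integrating over $[t_1,t_2]$ yields \eqref{Har}. Conditions (D) and (P) now follow from (i). \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor3}.} The equivalences combine Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} with Corollary \ref{cor2}. The remaining statements follow from Theorem D and from the stability of the pair (D), (P) under bi-Lipschitz changes of the metric \cite{SC92}. \qed

\end{document}
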